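\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ba}{\mathbf a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{The vector-valued Askey--Wilson transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectral decomposition of the Askey--Wilson $q$-difference operator on a two-sided lattice, for all parameters for which it is symmetric with respect to a positive weight. The result is a unitary transform with two ${}_8\phi_7$-functions as a kernel, an elliptic Plancherel density and explicit discrete weights. Groenevelt's vector-valued big $q$-Jacobi transform is a limit case. At the big $q$-Jacobi level we diagonalize every self-adjoint extension, with no genericity condition on the parameters.
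\end{abstract}

\maketitle

\section{Introduction}
The Jacobi transform diagonalizes the hypergeometric differential operator on a half line, see \cite{Koo84}. Its $q$-analogues form a hierarchy, which contains the big $q$-Jacobi transform \cite{KS03} and has the Askey--Wilson function transform \cite{KS01} at the top. These transforms have a scalar kernel. Neretin \cite{Ne05} considered the hypergeometric operator on the whole real line, where the continuous spectrum is double and the kernel is vector-valued. Groenevelt \cite{Gr09} did the same for the big $q$-Jacobi operator on $\R_q=z_-q^\Z\cup z_+q^\Z$, with $z_-<0<z_+$. His main result \cite[Thm.~5.13]{Gr09} is that the resulting transform, whose kernel is a pair of ${}_3\phi_2$-functions, is unitary. It concerns one boundary condition at the origin, up to a phase, and parameters $a,b,c,d$ with $a\ne b$.

In this paper we construct the vector-valued transform at the top of the hierarchy. We consider the Askey--Wilson operator with parameters $\ba=(a_1,a_2,a_3,a_4)$ on a lattice $tq^\Z$ on which its shift coefficients are finite and nonzero. We assume only that it is symmetric for some positive weight. Theorem \ref{thm:main} gives a unitary transform $\cF$ that diagonalizes it, with Plancherel formula
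\[
\|f\|^2=\frac1{2\pi}\int_0^\pi\big\|(\cF f)(e^{i\vartheta})\big\|_{\C^2}^2\,
\frac{K(t;\ba)}{K(e^{i\vartheta};\tilde\ba)}\,d\vartheta+\sum_{\ga\in\Ga}|(\cF f)(\ga)|^2N(\ga).
\]
Here $K(z;\ba)=\prod_j\te(a_jz^{\pm1})/\te(z^{\pm2})$, and $\tilde\ba$ denotes the dual parameters. The finite set $\Ga$ and the weights $N(\ga)$ are explicit. In particular, the spectrum does not depend on $t$.

We then return to the big $q$-Jacobi operator. Its self-adjoint extensions form a four-parameter family, and Theorem \ref{thm:all} diagonalizes all of them, for all parameters. Groenevelt's theorem is a special case. Theorem \ref{thm:limit} shows that it is also a limit of Theorem \ref{thm:main}, and that this limit selects his boundary condition. For the other boundary conditions we do not obtain product formulas: the spectral data are expressed through explicit bilateral series, and the eigenvalues through the zeros of a function built from these series.

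Several ingredients are known. The ${}_8\phi_7$-eigenfunctions are due to Ismail and Rahman \cite{IR91}. Their connection coefficients were computed by Stokman, see \cite[\S1.4]{St14}. Theorem \ref{thm:W} is a form of one of these coefficients, and we give a short independent proof. The $D_4$-symmetry in the parameters was studied by Ruijsenaars \cite{Ru04}, see also \cite[Rem.~2.2]{DK26}. Haine and Iliev \cite{HI06} and van Diejen and Kirillov \cite{DK26} studied Darboux transformations and reflectionless cases of the doubly infinite operator. The square summable eigenfunctions are finitely many Askey--Wilson polynomials, whose orthogonality on a two-sided lattice is known \cite{IZZ22}, \cite{CV24}; our transform completes these finite systems. The expansion in asymptotic solutions follows the standard scattering theory of Jacobi operators \cite[Ch.~10]{Te00}. To our knowledge neither the transform of Theorem \ref{thm:main} nor the transforms for the other extensions have been given before.

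Section \ref{sec2} introduces the operator and its parameter domain. Section \ref{sec3} treats the eigenfunctions, and Section \ref{sec4} the spectral measure. In Section \ref{sec5} we prove the main theorem and rewrite it with two Askey--Wilson functions as a kernel and a matrix-valued weight. Section \ref{sec6} is devoted to the big $q$-Jacobi operator. The appendix contains a computation of boundary values.

\medskip
\textit{Notations.} Throughout, $0<q<1$, and basic hypergeometric series are written as in \cite{GR04}. We put $\te(x)=(x,q/x;q)_\infty$, so that
\begin{equation}\label{eq:theta}
\te(q/x)=\te(x),\qquad \te(q^nx)=(-x)^{-n}q^{-n(n-1)/2}\te(x).
\end{equation}
Several arguments, or an exponent $\pm$, in $\te$ or in a $q$-shifted factorial indicate a product. We write $\mu(\ga)=\ga+\ga^{-1}$. The unit circle is $\T$, and $\T_+=\{e^{i\vartheta}\mid 0<\vartheta<\pi\}$.

\section{The second order $q$-difference operator}\label{sec2}
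In this section we bring the Askey--Wilson operator into the form of a doubly infinite Jacobi operator.

\subsection{The difference operator}
Let $\ba\in(\C^*)^4$, and choose $s$ with $qs^2=a_1a_2a_3a_4$. The Askey--Wilson operator \cite{AW85} is
\[
(Lf)(z)=A(z)f(qz)+A(1/z)f(z/q)+C(z)f(z),
\]
where
\[
A(z)=\frac{\prod_{j=1}^4(1-a_jz)}{s(1-z^2)(1-qz^2)},\qquad C(z)=s+s^{-1}-A(z)-A(1/z).
\]
We also need
\[
P(z)=A(z)A(1/qz)=\frac{\prod_{j=1}^4(1-a_jz)(1-qz/a_j)}{(1-z^2)(1-qz^2)^2(1-q^2z^2)}.
\]
We have $C(1/z)=C(z)$, $P(1/qz)=P(z)$, $C(0)=0$ and $P(0)=1$. The poles of $A(z)$ and $A(1/z)$ at $z=\pm1$ cancel, so $C$ has at most simple poles, at $z^2=q^{\pm1}$.

The letters $I,I'$ always denote one of the eight subsets of $\{1,2,3,4\}$ of even size. Put $a_j^I=q/a_j$ for $j\in I$ and $a_j^I=a_j$ otherwise, and put $s_I=s\prod_{j\in I}(q^{1/2}/a_j)$. The numbers $s_I$ are $s$, $q/s$ and $a_ia_j/s$ for $i<j$. Equivalently, they are the $\tilde a_j$ and $q/\tilde a_j$, where
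\[
\tilde\ba=(s,\ a_1a_2/s,\ a_1a_3/s,\ a_1a_4/s).
\]

\begin{lem}\label{lem:D4}
The functions $P$ and $C$ are invariant under $(\ba,s)\mapsto(\ba^I,s_I)$.
\end{lem}
\begin{proof}
For $P$ this is clear. The function $C$ vanishes at $0$ and $\infty$ and is invariant under inversion, so it is determined by its residues at $z_0=\pm q^{-1/2}$. These depend only on $s^{-1}\prod_j(1-a_jz_0)$. This number is invariant, because $1-qz_0/a_j=-(1-a_jz_0)/(a_jz_0)$ and $|I|$ is even.
\end{proof}

We let $L$ act on functions on the lattice $t_k=tq^k$, $k\in\Z$, where $t\in\C^*$.

\begin{Def}
The parameters $(\ba,s,t)$ are admissible if $t^2\notin q^\Z$, and $C(t_k)\in\R$ and $P(t_k)>0$ for all $k\in\Z$.
\end{Def}

\begin{rem}
(a) Suppose that the shift coefficients of $L$ on the lattice are nonzero. Symmetry for a positive weight $m_k$ means that $C(t_k)$ is real and $m_kA(t_k)=m_{k+1}\overline{A(1/t_{k+1})}$. Such a weight exists exactly when the parameters are admissible.

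(b) Admissible parameters exist for imaginary and for real $t$. One may take $t\in i\R$, $a_2=-\overline{a_1}$, $a_4=-\overline{a_3}$ and $s>0$, with no $a_jt^{\pm1}$ in $q^\Z$. One may also take $q<t<1$, $t^2\ne q$, with real $(a_1,a_2)$ close to $(1,q^{1/2})$, $a_4=\overline{a_3}\notin\R$ and $s>0$.
\end{rem}

\subsection{The Casorati determinant}
Define
\begin{gather*}
G(z)=\frac{\prod_j(qz/a_j;q)_\infty}{(qz^2;q)_\infty},\qquad
\Pi(z)=\prod_{n\ge0}P(zq^n)=\frac{\prod_j(a_jz,qz/a_j;q)_\infty}{(z^2,qz^2;q)_\infty},\\
K(z;\ba)=\Pi(z)\Pi(1/z)=\frac{\prod_j\te(a_jz^{\pm1})}{\te(z^{\pm2})}.
\end{gather*}
For admissible parameters the numbers $\Pi(t_k^{\pm1})$ are positive, and so is $K=K(t;\ba)=\prod_{k\in\Z}P(t_k)$. Put
\[
\al_k=\sqrt{P(t_k)},\qquad g_k=s^{-k}G(t_k)/\sqrt{\Pi(t_k)}.
\]
From $G(z/q)=s^{-1}A(1/z)G(z)$ we get $g_{k+1}/g_k=A(t_k)/\al_k$. So multiplication by $g$ takes $L$, on the space with weight $|g_k|^2$, unitarily into
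\[
(Jf)(k)=\al_kf(k+1)+C(t_k)f(k)+\al_{k-1}f(k-1)
\]
on $\ell^2(\Z)$. Since $\al_k\to1$ and $C(t_k)\to0$ as $k\to\pm\infty$, the operator $J$ is bounded and self-adjoint.

Let $V_\mu$ be the two-dimensional space of all solutions of $Jf=\mu f$. For $f,h\in V_\mu$ the Casorati determinant
\[
D(f,h)=\al_k\big(f(k)h(k+1)-f(k+1)h(k)\big)
\]
is independent of $k$. It vanishes if and only if $f$ and $h$ are linearly dependent.

\section{Eigenfunctions}\label{sec3}
We now construct the solutions that are asymptotically free at either end of the lattice, and we evaluate their Casorati determinant. Lemma \ref{lem:H} and Theorem \ref{thm:W} hold for all complex parameters. After that the parameters are assumed to be admissible.

\subsection{Asymptotic solutions}
The function $t_k\mapsto(s\ga)^kH(t_k)/G(t_k)$ solves $Lf=\mu(\ga)f$ if
\begin{equation}\label{eq:H}
H(z/q)=\big(1+\ga^2-\ga C(z)\big)H(z)-\ga^2P(z)H(qz).
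\end{equation}

\begin{lem}\label{lem:H}
For $|\ga|<q^{-1/2}$, equation \eqref{eq:H} has a unique solution $H_\ga$ that is holomorphic at $0$ with $H_\ga(0)=1$. It is meromorphic on $\C$. Away from $z^2\in q^\Z$ it is jointly holomorphic in $z$, $\ga$ and the parameters.
\end{lem}
\begin{proof}
Write the equation as
\[
H(z)-(1+\ga^2)H(qz)+\ga^2H(q^2z)=-\ga C(qz)H(qz)+\ga^2\big(1-P(qz)\big)H(q^2z).
\]
The left side multiplies $z^n$ by $(1-q^n)(1-\ga^2q^n)$, which is bounded away from $0$ for $n\geq1$. The right side has no constant term. For the norm $\sum|h_n|\rho^n$ on power series it is an operator of norm $\cO(\rho)$. For small $\rho$ the equation thus takes the form $H=1+\mathcal TH$ with $\|\mathcal T\|<1$, and the Neumann series converges locally uniformly in $\ga$ and the parameters. Equation \eqref{eq:H} then continues $H_\ga$ to $\C$.
\end{proof}

The construction near $0$ uses only that $C$ and $P$ are holomorphic there with $C(0)=0$ and $P(0)=1$. In our case $H_\ga(1/x)/G(1/x)$ is the power series part of the Ismail--Rahman solution \cite[(1.13)]{IR91}, in the form given in \cite[\S4]{KS01}. That is, for $|a_4z|<1$,
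\begin{equation}\label{eq:8W7}
\begin{split}
H_\ga(z)={}&\frac{(a_4z,\ qs\ga z/a_4,\ qa_1\ga z/s,\ qa_2\ga z/s,\ qa_3\ga z/s;q)_\infty}{(qz^2,\ q^2\ga^2z/a_4;q)_\infty}\\
&\times{}_8W_7\Big(\frac{q\ga^2z}{a_4};\frac{qz}{a_4},\frac{q\ga}{s},\frac{a_1a_2\ga}{s},\frac{a_1a_3\ga}{s},\frac{a_2a_3\ga}{s};q,a_4z\Big).
\end{split}
\end{equation}

\subsection{A product formula}
\begin{thm}\label{thm:W}
For $|\ga|<q^{-1/2}$,
\[
H_\ga(z)H_\ga(1/qz)-\ga^2P(z)H_\ga(qz)H_\ga(1/z)=\frac{\prod_I(s_I\ga;q)_\infty}{(q\ga^2;q)_\infty^2}.
\]
\end{thm}
\begin{proof}
Write $H=H_\ga$, and call the left side $W(z)$. Apply \eqref{eq:H} at $z$ and at $1/z$, and use $P(z/q)=P(1/z)$. Then both $W(z/q)$ and $W(z)$ become
\[
\big(1+\ga^2-\ga C(z)\big)H(z)H(1/z)-\ga^2P(z)H(qz)H(1/z)-\ga^2P(1/z)H(z)H(q/z).
\]
Hence $W(qz)=W(z)=W(1/z)$.

We claim that $W$ has no poles in $\C^*$. It is enough to consider $1\le|z|\le q^{-1/2}$. By \eqref{eq:H}, $H$ is holomorphic for $|z|<q^{-1/2}$, and for $|z|\le q^{-1}$ it has at most simple poles, at $\pm q^{-1/2}$ and $\pm q^{-1}$. So in the annulus $W$ can have poles only at $\pm1$ and $\pm q^{-1/2}$, and those at $\pm1$ are at most simple. Near $z=\pm q^{-1/2}$ equation \eqref{eq:H} gives
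\[
H(z)=\ga A(1/qz)H(qz)+\cO(1),\qquad H(1/qz)=\ga A(z)H(1/z)+\cO(1).
\]
As $P(z)=A(z)A(1/qz)$, the double poles of the two terms of $W$ cancel. So all four poles are at most simple. But each of the four points is fixed by one of the involutions $z\mapsto1/z$ and $z\mapsto1/qz$, which preserve $W$, and this excludes a simple pole. The claim follows. Being $q$-periodic, $W$ is constant.

Suppose that $a_4^2\notin q^\Z$. Since $P(1/a_4)=0$, we have $W=H(1/a_4)H(a_4/q)$. At $z=a_4/q$ the series in \eqref{eq:8W7} reduces to its first term, so
\[
H(a_4/q)=\frac{1}{(q\ga^2;q)_\infty}\prod_{I\not\ni4}(s_I\ga;q)_\infty .
\]
This holds first for $|a_4|^2<q$ and generic parameters, and then by analytic continuation. By Lemma \ref{lem:D4}, $H$ is unchanged under $(a_j,s)\mapsto(q/a_j,q/s)$, which replaces each $s_I$ by the number belonging to the complement of $I$. Therefore $H(1/a_4)$ is the same expression with the product taken over $I\ni4$. Continuity removes the condition on $a_4$.
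\end{proof}

For $0<|\ga|<q^{-1/2}$ we define
\[
\phi^\pm_\ga(k)=\ga^{\pm k}H_\ga(t_k^{\pm1})\big/\sqrt{\Pi(t_k^{\pm1})},\qquad
v(\ga)=D(\phi_\ga^+,\phi_\ga^-).
\]

\begin{prop}\label{prop:phi}
\textnormal{(a)} The functions $\phi_\ga^\pm$ lie in $V_{\mu(\ga)}$, are holomorphic in $\ga$, and satisfy $\overline{\phi_\ga^\pm}=\phi^\pm_{\bar\ga}$. Moreover, $\phi_\ga^\pm(\pm k)=\ga^k(1+\cO(q^k))$ as $k\to\infty$.

\textnormal{(b)} For $\ga\in\T$ we have $D(\phi_\ga^\pm,\phi_{1/\ga}^\pm)=\pm(\ga^{-1}-\ga)$.

\textnormal{(c)} We have
\[
v(\ga)=\frac{\prod_I(s_I\ga;q)_\infty}{\sqrt K\,\ga\,(q\ga^2;q)^2_\infty}.
\]
\end{prop}
\begin{proof}
The function $\phi_\ga^+$ is $g$ times a solution of $Lf=\mu(\ga)f$. Replacing $t$ by $1/t$ reflects $J$, and this gives $\phi_\ga^-$. The asymptotics follow from $H_\ga(0)=\Pi(0)=1$, and they imply (b). For $|\ga|<1$ they also give $D(\phi^\pm_\ga,\overline{\phi^\pm_{\bar\ga}})=0$. These two solutions are therefore equal, and the equality extends to all $\ga$ by analyticity. For (c) use Theorem \ref{thm:W} together with $\Pi(t_k)\Pi(1/t_{k+1})=K\al_k^2$ and $\Pi(t_{k+1})\Pi(1/t_k)=K\al_k^{-2}$.
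\end{proof}

\subsection{Polynomial solutions}
Let $\Ga$ be the set of zeros of $v$ in $0<|\ga|<1$, so that
\begin{equation}\label{eq:Gamma}
\Ga=\bigcup_I\big\{s_I^{-1}q^{-n}\ \big|\ n\in\Z_{\ge0},\ |s_I|q^n>1\big\}.
\end{equation}
For $\ga\in\Ga$ we define $\be(\ga)\neq0$ by $\phi_\ga^-=\be(\ga)\phi_\ga^+$.

\begin{lem}\label{lem:pol}
Let $\ga=s_I^{-1}q^{-n}\in\Ga$. Then $\phi_\ga^+$ is a multiple of the Askey--Wilson polynomial of degree $n$ with parameters $\ba^I$, multiplied by the factor $g$ for these parameters. Moreover,
\[
\be(\ga)=\frac{\te(a_1^It,a_2^It,a_3^It,a_4^It)}{\sqrt K\,t^{2n}\,\te(t^2)}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:D4} we may take $I=\emptyset$. The operator $L$ is triangular on the basis $z^l+z^{-l}$, $l\geq0$, of symmetric Laurent polynomials, with diagonal entries $\mu(sq^l)$, see \cite{AW85}. These are distinct for $l\le n$, because $|sq^n|>1$. So there is an eigenfunction $p_n=z^n+\dots$ with eigenvalue $\mu(\ga)$, which is the Askey--Wilson polynomial. Uniqueness in Lemma \ref{lem:H} gives $H_\ga(z)=G(z)z^np_n(z)$. At a point where $p_n(t_k)\ne0$ we find
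\[
\frac{\phi^-_\ga(k)}{\phi_\ga^+(k)}=\frac{G(1/t_k)\Pi(t_k)}{\ga^{2k}t_k^{2n}G(t_k)\sqrt K}
=\frac{s^{2k}\prod_j\te(a_jt_k)}{\sqrt K\,t^{2n}\te(t_k^2)}.
\]
By \eqref{eq:theta} the last expression does not depend on $k$.
\end{proof}

\section{The spectral measure}\label{sec4}
We obtain the spectral measure $E$ of $J$ from Stone's formula. We write $E(B)(k,l)$ for the matrix entries of $E(B)$.

\subsection{The resolvent}
\begin{lem}\label{lem:res}
The eigenvalues of $J$ are the numbers $\mu(\ga)$, $\ga\in\Ga$, and the eigenspaces are $\C\phi_\ga^+$. In particular $\Ga\subset\R$. For non-real $\ga$ with $|\ga|<1$, the matrix of $(\mu(\ga)-J)^{-1}$ is symmetric, with entries
\begin{equation}\label{eq:green}
\phi_\ga^-(k)\phi_\ga^+(l)/v(\ga),\qquad k\le l.
\end{equation}
\end{lem}
\begin{proof}
Let $0<|\ga|\le1$, and let $0\neq f\in V_{\mu(\ga)}$ be square summable. Letting $k\to\pm\infty$ gives $D(f,\phi_\ga^\pm)=0$, so $f$ is a multiple of both $\phi^+_\ga$ and $\phi^-_\ga$. By Proposition \ref{prop:phi}(a) this forces $|\ga|<1$, and then $\ga\in\Ga$. Conversely, $\phi_\ga^+$ is square summable for $\ga\in\Ga$. Finally, the $l$-th column of the symmetric matrix \eqref{eq:green} is square summable, and $\mu(\ga)-J$ maps it to the $l$-th unit vector by the definition of $v$.
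\end{proof}

\subsection{The continuous spectrum}
\begin{lem}\label{lem:jump}
For $\ga\in\T\setminus\{\pm1\}$ we have $v(\ga)\ne0$, and
\[
\frac{\phi_\ga^-(k)\phi_\ga^+(l)}{v(\ga)}-\frac{\phi_{1/\ga}^-(k)\phi_{1/\ga}^+(l)}{v(1/\ga)}
=\frac{\ga-\ga^{-1}}{|v(\ga)|^2}\sum_\pm\phi_\ga^\pm(k)\overline{\phi_\ga^\pm(l)}.
\]
\end{lem}
\begin{proof}
Write $f=\phi_\ga^+$, $h=\phi_\ga^-$, $\rho=\ga^{-1}-\ga$ and $\tau=D(f,\bar h)$. We have $D(f,\bar f)=\rho=-D(h,\bar h)$. If $h=\be f$, then $-\rho=|\be|^2\rho$, which is impossible. So $v\neq0$, and expansion in the bases $\{f,h\}$ and $\{\bar f,\bar h\}$ gives
\[
\bar h=(\rho f+\tau h)/v,\qquad f=(\tau\bar f-\rho\bar h)/\bar v.
\]
Substitute the first identity for $\bar h(k)$, and the second for $f(l)$, in $h(k)f(l)/v-\bar h(k)\bar f(l)/\bar v$. The terms containing $\tau$ cancel, and the result follows.
\end{proof}

\begin{prop}\label{prop:cont}
For a Borel set $B\subset[-2,2]$,
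\[
E(B)(k,l)=\frac1{2\pi}\int_{\{\vartheta\in(0,\pi)\,:\,2\cos\vartheta\in B\}}
\sum_\pm\phi_{e^{i\vartheta}}^\pm(k)\overline{\phi_{e^{i\vartheta}}^\pm(l)}\ \omega(e^{i\vartheta})\,d\vartheta,
\]
where
\begin{equation}\label{eq:omega}
\omega(\ga)=|\ga-\ga^{-1}|^2/|v(\ga)|^2 .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:jump}, the entries \eqref{eq:green} extend continuously to $\T\setminus\{\pm1\}$. The boundary values at $2\cos\vartheta\mp i0$ correspond to $\ga=e^{\pm i\vartheta}$. By Stone's formula, $E(\cdot)(k,l)$ is absolutely continuous on $(-2,2)$, and for $k\le l$ its density is $1/2\pi i$ times the expression in Lemma \ref{lem:jump}. Now use $|d\mu|=2\sin\vartheta\,d\vartheta$. Both sides of the resulting formula are Hermitian in $(k,l)$, so it holds for all $k,l$. The points $\pm2$ carry no mass, by Lemma \ref{lem:res}.
\end{proof}

\subsection{The point spectrum}
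\begin{prop}\label{prop:point}
Outside $[-2,2]$ the measure $E$ is concentrated on $\mu(\Ga)$. Each $\ga\in\Ga$ is a simple zero of $v$, and $E(\{\mu(\ga)\})(k,l)=N(\ga)\phi_\ga^+(k)\phi_\ga^+(l)$, where
\begin{equation}\label{eq:N}
N(\ga)=\|\phi_\ga^+\|^{-2}=\be(\ga)(1-\ga^{-2})/v'(\ga).
\end{equation}
\end{prop}
\begin{proof}
The entries \eqref{eq:green} are meromorphic in $\mu\in\C\setminus[-2,2]$, with poles only in $\mu(\Ga)$. This proves the first statement. A pole of the resolvent of a self-adjoint operator is simple, and its residue is the spectral projection. At $\ga\in\Ga$ the numerator in \eqref{eq:green} equals $\be(\ga)\phi_\ga^+(k)\phi_\ga^+(l)$, which is nonzero for some $k=l$. So the zero of $v$ is simple, and $\mu'(\ga)=1-\ga^{-2}$ gives the residue.
\end{proof}

\section{The vector-valued Askey--Wilson function transform}\label{sec5}
We now assemble these results into a unitary transform.

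\subsection{The transform $\cF$}
Let
\[
\cH=L^2\Big(\T_+,\ \omega(e^{i\vartheta})\frac{d\vartheta}{2\pi};\ \C^2\Big)\oplus\ell^2(\Ga,N).
\]
Define the kernel $\Psi(k,\ga)$ to be the column vector $(\phi_\ga^+(k),\phi_\ga^-(k))^t$ for $\ga\in\T_+$, and the number $\phi_\ga^+(k)$ for $\ga\in\Ga$.

\begin{Def}
For finitely supported $f$ we put $(\cF f)(\ga)=\sum_kf(k)\Psi(k,\ga)$.
\end{Def}

\begin{thm}\label{thm:main}
For all admissible $(\ba,s,t)$, the map $\cF$ extends to a unitary operator from $\ell^2(\Z)$ onto $\cH$, with inverse
\[
(\cF^{-1}h)(k)=\langle h,\Psi(k,\cdot)\rangle_\cH .
\]
It takes $J$ into multiplication by $\mu(\ga)$. The set $\Ga$ is given by \eqref{eq:Gamma}, and the density is
\[
\omega(\ga)=\frac{K(t;\ba)}{K(\ga;\tilde\ba)}
=\frac{\te(\ga^{\pm2})}{\te(t^{\pm2})}\prod_{j=1}^4\frac{\te(a_jt^{\pm1})}{\te(\tilde a_j\ga^{\pm1})}.
\]
Each $\ga\in\Ga$ equals $s_I^{-1}q^{-n}$ for exactly one pair $(I,n)$ with $n\geq0$, and
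\[
N(\ga)=\frac{\te(a_1^It,a_2^It,a_3^It,a_4^It)}{t^{2n}\,\te(t^2)}\,
\frac{(\ga^2,q\ga^2;q)_\infty}{(q^{-n};q)_n\,(q;q)_\infty\prod_{I'\ne I}(s_{I'}\ga;q)_\infty}.
\]
\end{thm}
\begin{proof}
For a Borel set $B\subset\R$ let $\chi_B$ be multiplication by the indicator function of $\mu^{-1}(B)$ in $\cH$. Propositions \ref{prop:cont} and \ref{prop:point} say that
\[
\langle E(B)f_1,f_2\rangle=\langle\chi_B\cF f_1,\cF f_2\rangle_\cH
\]
for finitely supported $f_1,f_2$. Taking $B=\R$ shows that $\cF$ extends to an isometry, so the identity holds for all $f_1,f_2$. Expanding $\|\chi_B\cF f-\cF E(B)f\|^2$ then gives $\chi_B\cF=\cF E(B)$.

Suppose that $h$ is orthogonal to the range of $\cF$. Then $h$ is orthogonal to $\chi_B\Psi(k,\cdot)$ for all $B$ and $k$. Since $\mu$ is injective on $\T_+\cup\Ga$, it follows that for almost every $\ga$ the vector $h(\ga)$ is orthogonal to all $\Psi(k,\ga)$. These span $\C^2$ for $\ga\in\T_+$, because $v(\ga)\ne0$, and they span $\C$ for $\ga\in\Ga$. Hence $h=0$ and $\cF$ is unitary. The formula for the inverse is the formula for the adjoint.

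It remains to evaluate the weights. Insert Proposition \ref{prop:phi}(c) in \eqref{eq:omega}, using $\overline{v(\ga)}=v(1/\ga)$ on $\T$ and the description of the $s_I$ as $\tilde a_j$ and $q/\tilde a_j$. This gives $\omega$. The pair $(I,n)$ is unique because the zero of $v$ is simple. The derivative of $(s_I\ga;q)_\infty$ at this zero is $-\ga^{-1}(q^{-n};q)_n(q;q)_\infty$. So \eqref{eq:N} and Lemma \ref{lem:pol} give $N(\ga)$.
\end{proof}

\begin{cor}
The functions $\Psi(k,\cdot)$, $k\in\Z$, form an orthonormal basis of $\cH$. The spectrum of $J$ consists of the interval $[-2,2]$, which is purely absolutely continuous of multiplicity two, and the simple eigenvalues $\mu(\Ga)$. For fixed $(\ba,s)$, all admissible $t$ give unitarily equivalent operators.
\end{cor}

\begin{rem}
For $|s|>1$, the identity $\|\phi_{1/s}^+\|^2=1/N(1/s)$ is Bailey's ${}_6\psi_6$-summation \cite[(II.33)]{GR04} with parameters $t^2;a_1t,a_2t,a_3t,a_4t$.
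\end{rem}

\subsection{An equivalent integral transform}
Other bases of eigenfunctions lead to matrix-valued weights, as in \cite{Gr09}.

\begin{prop}\label{prop:matrix}
Let $\psi_1,\psi_2$ be a basis of $V_{\mu(\ga)}$ for almost every $\ga\in\T_+$, measurable in $\ga$. Write $\psi_j=c_j^\pm(\ga)\phi_\ga^\pm+c_j^\pm(1/\ga)\phi_{1/\ga}^\pm$, and put
\[
\mathbf c(\ga)=\begin{pmatrix}c_1^-(1/\ga)&c_1^+(1/\ga)\\ c_2^-(1/\ga)&c_2^+(1/\ga)\end{pmatrix}.
\]
Then $\cF$ remains unitary if on $\T_+$ the kernel is replaced by $(\psi_1,\psi_2)^t$ and $\omega$ by the matrix weight $(\mathbf c\mathbf c^*)^{-1}$.
\end{prop}
\begin{proof}
We have $v\psi_j=D(\psi_j,\phi^-_\ga)\phi^+_\ga+D(\phi^+_\ga,\psi_j)\phi_\ga^-$. By Proposition \ref{prop:phi}(b) this says that $(\psi_1,\psi_2)^t=(\ga^{-1}-\ga)v^{-1}\mathbf c\,\Psi$. Now use \eqref{eq:omega}.
\end{proof}

Put
\begin{gather*}
\mathfrak c(z,\ga)=\frac{(s/\ga,\ a_1a_2/s\ga,\ a_1a_3/s\ga,\ a_2a_3/s\ga;q)_\infty}{(\ga^{-2};q)_\infty}\,
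\frac{\te(a_4z/s\ga)}{\te(a_4z)},\\
\varphi_\ga(z)=\big(\mathfrak c(z,\ga)H_\ga(z)+\mathfrak c(z,1/\ga)H_{1/\ga}(z)\big)/G(z).
\end{gather*}
By \cite[Prop.~1]{KS01}, $\varphi_\ga(z)$ is the Askey--Wilson function, up to a factor independent of $z$. In particular $\varphi_\ga(1/z)=\varphi_\ga(z)$. A dagger denotes the interchange of $a_3$ and $a_4$.

\begin{cor}
If $a_3/a_4\notin q^\Z$, then Proposition \ref{prop:matrix} applies to $\psi_1(k)=g_k\varphi_\ga(t_k)$ and $\psi_2(k)=g_k\varphi^\dagger_\ga(t_k)$, with
\[
c_1^+(\ga)=\mathfrak c(t,\ga),\qquad
c_1^-(\ga)=\frac{\sqrt K\,\te(t^2)}{\prod_j\te(a_jt)}\,\mathfrak c(1/t,\ga),\qquad c_2^\pm=(c_1^\pm)^\dagger .
\]
\end{cor}
\begin{proof}
The coefficients follow from $\mathfrak c(qz,\ga)=s\ga\,\mathfrak c(z,\ga)$, the symmetry of $\varphi_\ga$, and the computation in the proof of Lemma \ref{lem:pol} with $n=0$. Up to factors that are nonzero almost everywhere, $\det\mathbf c$ equals
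\[
\frac{\te(a_4\ga/ts,\ a_3t\ga/s)}{\te(a_4/t,\ a_3t)}-\frac{\te(a_4t\ga/s,\ a_3\ga/ts)}{\te(a_4t,\ a_3/t)}.
\]
This holomorphic function of $\ga$ is nonzero at $\ga=s/a_4t$. So $\psi_1,\psi_2$ is a basis for almost every $\ga\in\T_+$.
\end{proof}

\section{The big $q$-Jacobi case}\label{sec6}
In this section we diagonalize all self-adjoint extensions of the operator of \cite{Gr09}, and we recover the transform of that paper as a limit of $\cF$.

\subsection{The self-adjoint extensions}
Fix $z_-<0<z_+$, and put $\R_q^\pm=z_\pm q^\Z$ and $\R_q=\R_q^-\cup\R_q^+$. Let $a,b,c,d\in\C^*$ satisfy
\begin{equation}\label{eq:pos}
(1-ax)(1-bx)>0,\qquad(1-cx)(1-dx)>0,\qquad x\in\R_q.
\end{equation}
Put $s=\sqrt{cdq/ab}$ and $\si=\sqrt{abcd/q}$. The operator is
\[
\begin{split}
(L_\infty f)(x)={}&s^{-1}\Big(1-\frac q{ax}\Big)\Big(1-\frac q{bx}\Big)\big(f(x/q)-f(x)\big)\\
&+s\Big(1-\frac1{cx}\Big)\Big(1-\frac1{dx}\Big)\big(f(qx)-f(x)\big)+(s+s^{-1})f(x).
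\end{split}
\]
It acts in $\mathcal L^2=\ell^2(\R_q,m)$, where
\[
m(x)=(1-q)|x|w(x),\qquad w(x)=\frac{(ax,bx;q)_\infty}{(cx,dx;q)_\infty}.
\]

\begin{rem}
Up to the order within each pair, \eqref{eq:pos} is the parameter domain of \cite{Gr09} without the restriction $a\neq b$. It is essentially the largest possible domain. Indeed, let $p(x)=(1-ax)(1-bx)(1-cx)(1-dx)$. The product of the two shift coefficients between $x$ and $qx$ is $p(x)/(abcd\,x^4)$, and the diagonal coefficient is $\si^{-1}\big((a+b+c+d)/x-(1+q)/x^2\big)$. Both are symmetric in $a,b,c,d$. Symmetry for a positive weight, with nonzero shift coefficients, forces $p>0$ on $\R_q$. Then $p$ is real and has an even number of zeros between neighbouring points, so \eqref{eq:pos} holds after a permutation of the parameters.
\end{rem}

Put
\[
\hat w(x)=\frac{(ax,bx;q)_\infty}{(cqx,dqx;q)_\infty},\qquad u(x)=\frac{(1-q)^2}{\si}\hat w(x).
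\]
For neighbouring points $x<x'$ let $j_f(x,x')=u\cdot(f(x')-f(x))/(x'-x)$, with $u$ evaluated at the point of larger modulus. For consecutive points $x''<x<x'$ one checks that
\begin{equation}\label{eq:div}
m(x)\big((L_\infty-s-s^{-1})f\big)(x)=j_f(x,x')-j_f(x'',x).
\end{equation}
For a solution of $L_\infty f=\mu f$, the vector $(f,j_f)^t$ is thus carried from one point to the next by a transfer matrix of determinant one. This matrix is $1+\cO(|x|)$ as $x\to0$, so the product of the transfer matrices converges, locally uniformly in $\mu$. Hence
\[
\partial_\pm f=\lim_{x\to0^\pm}(f,j_f)^t
\]
defines an isomorphism from the space of solutions on $\R_q^\pm$ onto $\C^2$, depending holomorphically on $\mu$.

Multiplication by $\sqrt m$ turns $L_\infty$ into a Jacobi operator on each half line. Its coefficients $C$ and $P$ are polynomials in $1/x$ with constant terms $0$ and $1$. With the points in increasing order, the Casorati determinant becomes $D(f,h)=fj_h-j_fh$. The proof of Lemma \ref{lem:H} gives solutions $\Phi_\ga^\pm$ on $\R_q^\pm$, holomorphic in $0<|\ga|<q^{-1/2}$, such that $\phi_\ga^\pm=\sqrt m\,\Phi_\ga^\pm$ satisfies
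\[
\phi_\ga^\pm(z_\pm q^{-k})=\ga^k\big(1+\cO(q^k)\big),\qquad k\to\infty .
\]
The functions $\Phi^\pm_\ga$ and the vectors $\partial_\pm\Phi_\ga^\pm$ are given explicitly in the appendix. The next classification is the usual one for a point interaction.

\begin{prop}\label{prop:ext}
The self-adjoint extensions of $L_\infty$, defined on finitely supported functions, are the restrictions of $L_\infty$ from $\mathcal D=\{f\in\mathcal L^2\mid L_\infty f\in\mathcal L^2\}$ by a boundary condition of one of two types:
\begin{itemize}
\item connected: $\partial_+f=e^{i\chi}M\partial_-f$, with $\chi\in\R$ and $M\in SL(2,\R)$;
\item separated: $\partial_\pm f\in\C e_\pm$, with nonzero $e_\pm\in\R^2$.
\end{itemize}
\end{prop}
\begin{proof}
The adjoint is $L_\infty$ on $\mathcal D$. Let $f\in\mathcal D$. Since $m$ is summable near $0$, equation \eqref{eq:div} and the Cauchy--Schwarz inequality show that $j_f$ has limits at $0^\pm$. Then so does $f$. Cutting off solutions away from the origin shows that $(\partial_-,\partial_+)$ maps $\mathcal D$ onto $\C^2\oplus\C^2$. Summation by parts gives
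\[
\langle L_\infty f,h\rangle-\langle f,L_\infty h\rangle=\det(\partial_+f,\partial_+\bar h)-\det(\partial_-f,\partial_-\bar h).
\]
There are no terms at $\pm\infty$, because the Jacobi coefficients are bounded there. So the self-adjoint extensions correspond to the two-dimensional subspaces of $\C^2\oplus\C^2$ on which this form vanishes.

If such a subspace meets both summands trivially, it is the graph of a matrix $U$ that preserves $\det(y,\bar y')$. This means that $\bar U=U/\det U$, that is, $U\in\T\cdot SL(2,\R)$. Otherwise the subspace contains a nonzero vector $e$ of one summand. Then $\det(e,\bar e)=0$, so $e$ is real up to a factor, and every vector of the subspace has a multiple of $e$ as its component in that summand. The subspace is therefore a sum of two lines with real generators.
\end{proof}

Multiplication by a constant phase on $\R_q^+$ removes $\chi$, so we take $\chi=0$. The domain used in \cite{Gr09} is the case $M=1$.

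\subsection{The transforms}
For a connected condition we continue $\Phi_\ga^\pm$ to solutions on $\R_q$ by $\partial_+f=M\partial_-f$, and we put
\[
v(\ga)=\det\big(\partial_+\Phi_\ga^+,\ M\partial_-\Phi_\ga^-\big).
\]
For a separated condition the operator is a direct sum over the two half lines. On $\R_q^+$ we let $\psi_\mu$ be the solution with $\partial_+\psi_\mu=e_+$, and we put $\Phi_\ga^-=\psi_{\mu(\ga)}$ and $v(\ga)=\det(\partial_+\Phi_\ga^+,e_+)$. On $\R_q^-$ we use $\partial_-\psi_\mu=e_-$, $\Phi_\ga^+=\psi_{\mu(\ga)}$ and $v(\ga)=\det(e_-,\partial_-\Phi_\ga^-)$.

In each case let $\Ga$ be the set of zeros of $v$ in $0<|\ga|<1$. Define $\be$ on $\Ga$ by $\Phi_\ga^-=\be(\ga)\Phi_\ga^+$, and define $\omega$ and $N$ by \eqref{eq:omega} and \eqref{eq:N}, with $\phi_\ga^+=\sqrt m\,\Phi_\ga^+$. Let $\Psi(x,\ga)=\Phi_\ga^+(x)$ for $\ga\in\Ga$. For $\ga\in\T_+$ let $\Psi(x,\ga)$ be $(\Phi_\ga^+(x),\Phi_\ga^-(x))^t$ in the connected case and $\psi_{\mu(\ga)}(x)$ in the separated case. Define $\cH$ as before, with $\C$ in place of $\C^2$ in the separated case.

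\begin{thm}\label{thm:all}
Assume \eqref{eq:pos}, and take any self-adjoint extension of $L_\infty$. In the separated case consider each half line by itself. Then
\[
f\mapsto\sum_xf(x)\Psi(x,\cdot)\,m(x)
\]
extends to a unitary operator onto $\cH$, with inverse $h\mapsto\langle h,\Psi(x,\cdot)\rangle_\cH$. It takes the extension into multiplication by $\mu(\ga)$. In particular, every extension has purely absolutely continuous spectrum of multiplicity two on $[-2,2]$, and only isolated eigenvalues elsewhere.
\end{thm}
\begin{proof}
In the connected case let $V_\mu$ be the space of solutions that satisfy the boundary condition. It is two-dimensional. Since $M$ is real with determinant one, $D$ is constant on all of $\R_q$, we have $v=D(\Phi_\ga^+,\Phi_\ga^-)$, and parts (a) and (b) of Proposition \ref{prop:phi} hold for $\phi_\ga^\pm=\sqrt m\,\Phi_\ga^\pm$.

The proof of Lemma \ref{lem:res} also applies. Indeed, solutions are bounded, hence square summable, near the origin. Each column of \eqref{eq:green} agrees near the origin with an element of $V_\mu$, so it lies in the domain. The rest of Section \ref{sec4}, and the first two paragraphs of the proof of Theorem \ref{thm:main}, use only these facts and self-adjointness.

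In the separated case $\psi_\mu$ is entire in $\mu$ and real for real $\mu$, and every eigenfunction is a multiple of it. The only step that changes is Lemma \ref{lem:jump}. On $\R_q^\pm$ and for $\ga\in\T_+$, Proposition \ref{prop:phi}(b) gives
\[
(\ga-\ga^{-1})\psi_{\mu(\ga)}=\overline{v(\ga)}\,\Phi_\ga^\pm-v(\ga)\,\Phi_{1/\ga}^\pm .
\]
Hence $v(\ga)\ne0$, and the jump of the Green kernel is $(\ga-\ga^{-1})|v(\ga)|^{-2}\psi_\mu(x)\psi_\mu(y)$. The argument continues as before with this scalar kernel.
\end{proof}

\subsection{The limit from the Askey--Wilson level}
For $r\in\Z$ put $\kappa=z_+z_-q^r$ and $\eta=\sqrt\kappa\in i\R$. We take the Askey--Wilson parameters
\begin{equation}\label{eq:param}
\ba=(q/a\eta,\ q/b\eta,\ c\eta,\ d\eta),\qquad t=\eta/z_+,
\end{equation}
with the same $s$ as above. The corresponding objects of Sections \ref{sec2}--\ref{sec5} receive an index $r$. To $k\in\Z$ we attach
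\[
\xi=z_+q^{-k},\qquad \xi'=\kappa/\xi=z_-q^{r+k},\qquad x_k=\xi+\xi'.
\]
For $x\in\R_q$ let $k_r(x)$ be the index at which $\xi=x$ or $\xi'=x$. Finally put
\[
\nu=\si z_+z_-,\qquad K_0=\frac{\te(az_+,bz_+,cz_+,dz_+,az_-,bz_-,cz_-,dz_-)}{\te(z_-/z_+,\ z_+/z_-)}.
\]

\begin{thm}\label{thm:limit}
Assume \eqref{eq:pos} and let $M=1$. The parameters \eqref{eq:param} are admissible. For $x\in\R_q$ and $0<|\ga|<q^{-1/2}$,
\[
\lim_{r\to\infty}\phi_{\ga,r}^+(k_r(x))=\phi_\ga^+(x),\qquad
\lim_{r\to\infty}\ga^{-r}\phi_{\ga,r}^-(k_r(x))=\phi_\ga^-(x).
\]
Moreover,
\begin{equation}\label{eq:vbig}
v(\ga)=\frac{(s\ga,\ q\ga/s,\ cq\ga/as,\ dq\ga/as,\ cq\ga/bs,\ dq\ga/bs;q)_\infty\,\te(\nu/\ga)}{\sqrt{K_0}\,\ga\,(q\ga^2;q)_\infty^2}.
\end{equation}
We have $\omega_r=\omega$ for every $r$. For large $r$ the sets $\Ga_r$ increase to $\Ga$, and $N_r(\ga)\to N(\ga)$ for $\ga\in\Ga$.
\end{thm}
\begin{proof}
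We have $t_k=\eta/\xi$, $1/t_k=\eta/\xi'$ and
\[
A(t_k)=\frac q\si\,\frac{(1-a\xi/q)(1-b\xi/q)(1-c\xi')(1-d\xi')}{(\xi-\xi')(\xi-q\xi')}.
\]
Interchanging $\xi$ and $\xi'$ gives $A(1/t_k)$. Both are positive by \eqref{eq:pos}, and $t^2<0$, so the parameters are admissible. Put
\[
m_r(k)=(1-q)(\xi-\xi')w(\xi)w(\xi'),\qquad u_r(k)=\frac{(1-q)^2}\si\,\hat w(\xi/q)\hat w(\xi').
\]
Since $x_{k+1}-x_k=(1-q)(\xi-q\xi')/q$, we find
\[
m_r(k)A(t_k)=m_r(k+1)A(1/t_{k+1})=u_r(k)/(x_{k+1}-x_k).
\]
So $L_r$ has the form \eqref{eq:div} on the points $x_k$, and multiplication by $\sqrt{m_r}$ takes it into $J_r$. At $k=k_r(x)$, the point $x_k$, the mass and the transfer matrix converge to those of $L_\infty$ at $x$.

The functions $A(\eta y)$ and $A(1/\eta y)$ are holomorphic in $(y,\kappa)$ near $(0,0)$. At $\kappa=0$ they are the coefficients of $L_\infty$ at $x=1/y$. By the proof of Lemma \ref{lem:H}, the first limit therefore holds for large $x>0$ and the second for large $-x>0$. The recurrence extends each of them to its whole half line.

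To cross the origin, consider the indices with $\xi\leq\epsilon$ and $|\xi'|\le\epsilon$, for small $\epsilon$. There each transfer matrix is $1+\cO(\xi-\xi')$, and the sum of the numbers $\xi-\xi'$ is at most $2\epsilon/(1-q)$. The product of these matrices is thus $1+\cO(\epsilon)$, uniformly in $r$. The same estimate holds for $L_\infty$ with $M=1$. The products of the transfer matrices of $L_\infty$ from a fixed point to the origin are bounded. So on the other half line the upper limit of the error is $\cO(\epsilon)$ for every $\epsilon$, and both limits hold on $\R_q$.

It follows that $\ga^{-r}v_r(\ga)\to v(\ga)$. For \eqref{eq:param} the eight numbers $s_I$ are
\[
s,\quad q/s,\quad cq/as,\quad dq/as,\quad cq/bs,\quad dq/bs,\quad \nu q^r,\quad q^{1-r}/\nu .
\]
By \eqref{eq:theta} we have $K_r=K_0\nu^{-2r}q^{-r(r-1)}$, and also
\[
(q^{1-r}\ga/\nu;q)_\infty=(-\ga/\nu)^rq^{-r(r-1)/2}(\nu/\ga;q)_r(q\ga/\nu;q)_\infty .
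\]
Since $\nu<0$, Proposition \ref{prop:phi}(c) shows that $\ga^{-r}v_r(\ga)$ is the right side of \eqref{eq:vbig} with $\te(\nu/\ga)$ replaced by
\[
(\nu/\ga;q)_r\,(q\ga/\nu,\ \nu q^r\ga;q)_\infty .
\]
This gives \eqref{eq:vbig}, with locally uniform convergence, and the statement on $\Ga_r$. The product of this factor at $\ga$ and at $1/\ga$ is $\te(\nu\ga^{\pm1})$, so $\omega_r=\omega$. Finally $\ga^{-r}\be_r(\ga)\to\be(\ga)$ on $\Ga$, and \eqref{eq:N} gives $N_r\to N$.
\end{proof}

\begin{rem}
(a) Up to normalization, \eqref{eq:vbig} is the formula of \cite[Thm.~3.13]{Gr09}, here for all parameters. Take $M=1$, and apply Proposition \ref{prop:matrix} to the two big $q$-Jacobi functions of \cite{Gr09}, with the expansions of \cite[Prop.~3.4]{Gr09}. Then $\mathbf c\mathbf c^*$ is the matrix $\mathbf u$ of that paper, up to the arrangement of its entries, and we obtain \cite[Thm.~5.13]{Gr09}. Those two functions coincide when $a=b$, whereas $\Phi_\ga^\pm$ always form a basis on $\T_+$.

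(b) The resolvents of two extensions differ by an operator of rank at most two. So in an interval disjoint from $[-2,2]$, the number of eigenvalues of any extension differs by at most two from the number given by \eqref{eq:vbig}. In particular, every extension has infinitely many negative eigenvalues.
\end{rem}

\appendix
\section{}
We compute the boundary values that enter Theorem \ref{thm:all}. Let $z=z_\pm$, and put
\[
\Theta_z=\frac{\te(az,bz)}{\te(cz,dz)},\qquad Q_z=\big((1-q)|z|\Theta_z\big)^{-1/2}.
\]
Then $m(zq^{-k})\sim Q_z^{-2}s^{-2k}$ as $k\to\infty$, so $\Phi_\ga^\pm$ is $Q_z$ times the asymptotic solution \cite[(3.4)]{Gr09}. After Hall's transformation \cite[(III.10)]{GR04} this reads, for $x=zq^{-k}$ and $|\ga|<s/q$,
\begin{equation}\label{eq:3phi2}
\begin{split}
\Phi_\ga^\pm(x)={}&Q_z(s\ga)^k\frac{(q\ga/s,\ qs\ga/cx,\ qs\ga/dx;q)_\infty}{(q\ga^2,\ q/cx,\ q/dx;q)_\infty}\\
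&\times{}_3\phi_2\left(\begin{matrix}q/ax,\ q/bx,\ s\ga\\ qs\ga/cx,\ qs\ga/dx\end{matrix};q,\frac{q\ga}s\right).
\end{split}
\end{equation}

\begin{lem}
Let $0<|\ga|<\min(s/q,q^2/s)$, and put
\[
h_l=\frac{(q^{l+1}s\ga/cz,\ q^{l+1}s\ga/dz;q)_\infty}{(q^{l+1}/az,\ q^{l+1}/bz;q)_\infty}\Big(\frac{q\ga}s\Big)^l,\qquad
S_n=\sum_{l\in\Z}q^{nl}h_l .
\]
Then
\[
\partial_\pm\Phi_\ga^\pm=B_z\begin{pmatrix}S_0\\[2pt] \frac{1-q}\si\Big(\frac{s\ga-q}{z}S_1+(a+b-c-d)S_0\Big)\end{pmatrix},\qquad
B_z=Q_z\Theta_z\frac{(s\ga,q\ga/s;q)_\infty}{(q,q\ga^2;q)_\infty}.
\]
For the remaining $\ga$ the boundary values are given by analytic continuation.
\end{lem}
\begin{proof}
Shift the summation index in \eqref{eq:3phi2} by $k$ and use \eqref{eq:theta}. This gives
\[
w(x)\Phi_\ga^\pm(x)=B_z\sum_{l\in\Z}F(q^lx/z)\,h_l,
\]
where $F(y)=(qy;q)_\infty/(s\ga y;q)_\infty$ for $y\le1$ and $F(y)=0$ for $y>1$. Uniformly for $y\in q^\Z$,
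\[
F(y)=1+\frac{s\ga-q}{1-q}\,y+\cO(y^2).
\]
We have $h_l=\cO(|q\ga/s|^l)$ as $l\to\infty$, and $h_l=\cO(|s\ga|^{-l})$ as $l\to-\infty$ by \eqref{eq:theta}. So $S_0$, $S_1$ and $S_2$ converge absolutely, and
\[
w(x)\Phi_\ga^\pm(x)=B_z\Big(S_0+\frac{s\ga-q}{(1-q)z}\,S_1x\Big)+\cO(x^2).
\]
The lemma follows from $w(x)=1+(c+d-a-b)x/(1-q)+\cO(x^2)$ and $u(0)=(1-q)^2/\si$.
\end{proof}

\end{document}
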